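# A short Poisson proof of Trojan's local limit theorem for finite range random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trojan proved an asymptotic formula for the transition function of an irreducible finite range random walk on $\mathbb Z^d$, with an error term that is controlled as $x/n$ approaches the boundary of the convex hull of the steps. We give a short, self-contained proof by replacing the step counts with independent Poisson variables. For the simple random walk, the same proof improves the relative error from $O(n/(n-|x|_1)^2)$ to the optimal $O(1/(n-|x|_1))$.

## 1. Introduction

Let $p$ be a probability on $\mathbb Z^d$ with finite support $V$, and let $p(n;x)=p^{*n}(x)$. Assume the walk is irreducible: for every $x$, there is $n\ge1$ with $p(n;x)>0$. Its period and periodic classes are
$$r=\gcd\{n\ge 1:p(n;0)>0\},\qquad X_j=\{x: p(m;x)>0\text{ for some }m\equiv j \ (\mathrm{mod}\ r)\}.$$
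Call $(n,x)$ *admissible* if $x\in X_j$ with $j\equiv n \pmod r$. For all other pairs, $p(n;x)=0$ by definition.

Let $M$ be the interior of the convex hull of $V$. For $\delta\in M$ put
$$\kappa(u)=\sum_{v\in V}p(v)e^{\langle u,v\rangle},\qquad \phi(\delta)=\max_{u\in\mathbb R^d}\big(\langle u,\delta\rangle-\log\kappa(u)\big),\qquad \rho=\operatorname{dist}(\delta,\partial M).$$
The maximum is attained at a unique point $s=\nabla\phi(\delta)$, and the Hessian $B_s$ of $\log\kappa$ at $s$ is positive definite. These standard facts are checked in Section 3. When $\delta=x/n\in M$, define $R(n,x)$ by
$$p(n;x)=(2\pi n)^{-d/2}(\det B_s)^{-1/2}e^{-n\phi(\delta)}\,R(n,x).$$
The restriction $\delta\in M$ is needed for $s$ to exist.

**Theorem 1.**

**(a)** *There are $\eta\ge1$ and $C$, depending only on $p$, such that for all admissible $(n,x)$ with $n\ge1$ and $x/n\in M$,*
$$|R(n,x)-r|\le \frac{C}{n\rho^{\eta}}.$$

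**(b)** *For the simple random walk on $\mathbb Z^d$, if $|x|_1<n$ and $|x|_1\equiv n\pmod 2$, then*
$$|R(n,x)-2|\le\frac{C}{n-|x|_1}.$$

### Previous results

The local limit theorem for the simple random walk goes back to Pólya [4]; see [3, Chapter 2] for Gaussian approximations with error terms. For $\delta$ in a fixed compact subset of $M$, the estimate $R=r+O(1/n)$ is classical and follows from Cramér's exponential tilting [2]. Tate and Zelditch [6] give related asymptotics for lattice paths. The difficulty is uniformity as $\delta\to\partial M$, where $B_s$ degenerates.

The best result I know for general finite range walks in this regime is Trojan's [7]. His Theorem 3.1 states that
$$R=r+O(n^{-1}\rho^{-2\eta})\quad\text{for some }\eta\ge1.$$
The theorem in his introduction states that, for the simple random walk,
$$R=2+O\big(n^{-1}(1-|\delta|_1)^{-2}\big).$$
Since $\rho$ is bounded and $1-|\delta|_1\le1$, Theorem 1 implies both. I know of no other proof of these statements.

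### What is new

The main contribution is a simpler proof. Trojan applies Laplace's method to the complex logarithm of $\kappa$. He bounds its derivatives using Faà di Bruno's formula and estimates for quotients of exponential sums. He also locates the points where the characteristic function has modulus one, and treats the rest of the torus by a compactness argument.

None of these steps is needed here. We make time an extra coordinate and let the step counts be independent Poisson variables. This has three effects.

* The characteristic function is the exponential of an explicit trigonometric sum. The only expansions needed are those of sine and cosine.
* On the whole torus, its modulus is bounded by a fixed number of translates of one Gaussian. Every error is therefore automatically relative to the main term, however degenerate $B_s$ is.
* The period enters only as the index of a lattice.

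The outside tools are Fourier inversion, the Gaussian integral and Stirling's formula. Part (a) also needs a lower bound on the tilted step probabilities. This is Theorem 2.2 of [7], and we give a new, short proof of it in Lemma 4.

The error terms improve as well. The exponent $\eta$ of Lemma 4 is not doubled. For the simple random walk, the range in which the relative error tends to zero grows from $(n-|x|_1)/\sqrt n\to\infty$ to $n-|x|_1\to\infty$. Section 5, which is not needed for the proof, shows that (b) is optimal and that $\eta$ in (a) must depend on the walk.

Poissonization of the multinomial law is classical; see [5] for Poisson variables conditioned on linear constraints. Barvinok and Hartigan [1] count lattice points by applying a local limit theorem at the mean of a sum of independent variables. Like them, we control the characteristic function by writing the basis vectors as integer combinations of the generators.

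**Notation.** We write $|\cdot|$ for the Euclidean norm. The constants $C,c>0$ may change from line to line. They depend only on $p$, and in Section 2 only on $A$.

## 2. A local limit lemma for Poisson sums

**Lemma 2.** *Let a finite set $A\subset\mathbb Z^D$ generate a subgroup $\Lambda$ of finite index $r$. Let $N_a$, $a\in A$, be independent Poisson variables with means $\lambda_a>0$, and put*
$$Y=\sum_a N_a\,a,\qquad y=\sum_a\lambda_a\,a,\qquad \Sigma=\sum_a\lambda_a\,aa^{T}.$$
*Suppose that $y\in\Lambda$, and that $\{a:\lambda_a\ge\mu\}$ generates $\Lambda$ for some $\mu>0$. Then*
$$\Big|\sqrt{\det(2\pi\Sigma)}\;\mathbf P(Y=y)-r\Big|\le \frac C\mu ,$$
*where $C$ depends only on $A$.*

*Proof.* Passing to coordinates in a basis of $\Lambda$ divides $\sqrt{\det\Sigma}$ by $r$. So we may assume $\Lambda=\mathbb Z^D$ and $r=1$.

For $\theta\in\mathbb R^D$ write $t_a=\langle\theta,a\rangle$, and define three functions of $\theta$:
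$$Q=\tfrac12\sum_a\lambda_at_a^2,\qquad F=\sum_a\lambda_a(1-\cos t_a),\qquad H=\sum_a\lambda_a(t_a-\sin t_a).$$
Then $\mathbf E\,e^{i\langle\theta,Y-y\rangle}=e^{-F-iH}$. With $T=[-\pi,\pi]^D$, Fourier inversion and the Gaussian integral give
$$(2\pi)^D\,\mathbf P(Y=y)=\int_Te^{-F}\cos H,\qquad J:=\int_{\mathbb R^D}e^{-Q}=\frac{(2\pi)^D}{\sqrt{\det(2\pi\Sigma)}} .$$
We must show that these two integrals differ by at most $CJ/\mu$. Note that $\int_{\mathbb R^D} e^{-\alpha Q}=\alpha^{-D/2}J$ for $\alpha>0$.

*Lower bounds.* Let $\|t\|$ be the distance from $t$ to $2\pi\mathbb Z$. Since $t^2/2\ge1-\cos t\ge 2\|t\|^2/\pi^2$,
$$Q\ge F\ge\tfrac15\sum_a\lambda_a\|t_a\|^2. \tag{1}$$
Each standard basis vector is an integer combination of the vectors $a$ with $\lambda_a\ge\mu$. The coefficients can be bounded in terms of $A$, because $A$ has finitely many subsets. So for $\theta\in T$ we have $|\theta_j|=\|\theta_j\|\le C\max\{\|t_a\|:\lambda_a\ge\mu\}$ for every $j$. By (1) and the homogeneity of $Q$,
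$$F\ge c\mu|\theta|^2\ \text{ on }T,\qquad Q\ge c\mu|\theta|^2\ \text{ on }\mathbb R^D. \tag{2}$$

*Near the origin.* Let $U\subset T$ be the ball $|\theta|\le\pi/\max_a|a|$. On $U$ we have $\|t_a\|=|t_a|$, so $F\ge 2Q/5$ by (1). The inequalities $|1-\cos t-t^2/2|\le t^4/24$ and $|t-\sin t|\le|t|^3/6$, together with (2), give
$$0\le Q-F\le C|\theta|^2Q\le \frac{CQ^2}{\mu},\qquad H^2\le C|\theta|^2Q^2\le \frac{CQ^3}{\mu} .$$
Hence, on $U$,
$$|e^{-F}\cos H-e^{-Q}|\le e^{-F}\big(\tfrac12H^2+Q-F\big)\le \frac C\mu(Q^3+Q^2)e^{-2Q/5}\le\frac C\mu\, e^{-Q/5}.$$
The integral of the right side is at most $CJ/\mu$.

*Away from the origin.* By (2) and $e^{-c\mu}\le C/\mu$,
$$e^{-Q}\le \frac C\mu\, e^{-Q/2}\ \text{ on }\mathbb R^D\setminus U,\qquad e^{-F}\le\frac C\mu\, e^{-F/2}\ \text{ on }T\setminus U.$$
It remains to show that $\int_Te^{-F/2}\le CJ$.

For $\theta\in T$, choose integers $k_a$ with $\|t_a\|=|t_a-2\pi k_a|$. The vector $k=(k_a)$ lies in a finite set $K$ that depends only on $A$. For each fixed $k$, the polynomial $\frac12\sum_a\lambda_a(t_a-2\pi k_a)^2$ in $\theta$ is nonnegative and has quadratic part $Q$. It is therefore at least $Q(\theta-\theta^{(k)})$, where $\theta^{(k)}$ is its minimum point in $\mathbb R^D$. By (1),
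$$\int_Te^{-F/2}\le\sum_{k\in K}\int_{\mathbb R^D}e^{-Q(\theta-\theta^{(k)})/5}\,d\theta=5^{D/2}|K|\,J. \qquad\blacksquare$$

## 3. From the walk to a Poisson sum

**Tilting.** For $z\in M$, the ball of radius $\operatorname{dist}(z,\partial M)$ about $z$ lies in the convex hull of $V$. Since $\kappa(u)\ge c\max_v e^{\langle u,v\rangle}$, it follows that
$$\langle u,z\rangle-\log\kappa(u)\le C-\max_{v\in V}\langle u,v-z\rangle\le C-|u|\operatorname{dist}(z,\partial M). \tag{3}$$
So the maximum defining $\phi(\delta)$ is attained at some $s$, and $\nabla\log\kappa(s)=\delta$. Differentiating $\log\kappa$ shows that the probability
$$q(v)=\frac{p(v)e^{\langle s,v\rangle}}{\kappa(s)},\qquad v\in V,$$
has mean $\delta$ and covariance matrix $B_s$.

At every point, the Hessian of $\log\kappa$ is likewise the covariance matrix of a probability with support $V$. It is positive definite because $V$ lies in no hyperplane. Thus $s$ is unique, and it is smooth in $\delta$ by the inverse function theorem. Differentiating $\phi(\delta)=\langle s,\delta\rangle-\log\kappa(s)$ gives $\nabla\phi(\delta)=s$.

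**The lattice.** Let $\Lambda\subset\mathbb Z^{d+1}$ be the group generated by $A=\{(1,v):v\in V\}$. A path of length $m$ from $0$ to $x$ shows that $(m,x)\in\Lambda$. Hence $\Lambda$ contains $(r,0)$ and all admissible pairs. By irreducibility, every coset of $\Lambda$ meets $\mathbb Z\times\{0\}$.

Suppose $(k,0)\in\Lambda$. Separating positive and negative coefficients writes $k$ as the difference of the lengths of two paths from $0$ to a common endpoint. Appending the same return path to both shows that $r\mid k$. So $\Lambda$ has index exactly $r$.

**Proposition 3.** *Let $(n,x)$ be admissible with $\delta=x/n\in M$. If $\tau>0$ and the vectors $(1,v)$ with $q(v)\ge\tau$ generate $\Lambda$, then*
$$|R(n,x)-r|\le \frac{C}{n\tau}.$$

*Proof.* Let $N_v$ be independent Poisson variables with means $nq(v)$, and let $Y=\sum_vN_v\,(1,v)$. Then $Y$ has mean $(n,x)\in\Lambda$ and covariance matrix
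$$\Sigma=n\begin{pmatrix}1&\delta^T\\ \delta&B_s+\delta\delta^T\end{pmatrix},\qquad \det\Sigma=n^{d+1}\det B_s .$$
The first coordinate of $Y$ is Poisson with mean $n$. Given that it equals $n$, the $N_v$ are distributed as the step counts of an $n$-step walk with step law $q$. Under $q$, each $n$-step path to $x$ has $e^{\langle s,x\rangle}\kappa(s)^{-n}=e^{n\phi(\delta)}$ times its probability under $p$. Hence
$$\mathbf P\big(Y=(n,x)\big)=\frac{e^{-n}n^n}{n!}\,e^{n\phi(\delta)}\,p(n;x).$$
Equivalently,
$$R(n,x)=\sigma_n\sqrt{\det(2\pi\Sigma)}\;\mathbf P\big(Y=(n,x)\big),\qquad \sigma_n=\frac{n!}{\sqrt{2\pi n}\,(n/e)^n}. \tag{4}$$
Apply Lemma 2 with $\mu=n\tau$. The claim follows because $\tau\le1$ and $\sigma_n=1+O(1/n)$ by Stirling's formula. $\blacksquare$

## 4. Proof of Theorem 1

Part (a) follows from Proposition 3 with $\tau=\min_vq(v)$ and the next lemma.

**Lemma 4.** *There is $\eta\ge1$ such that $q(v)\ge c\rho^\eta$ for all $\delta\in M$ and $v\in V$.*

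*Proof.* Let $\Delta$ be the diameter of $V$, and let $G=\{v\in V:q(v)\ge\rho/(\Delta|V|)\}$. For any supporting hyperplane $\Pi$ of $\overline M$, the distance to $\Pi$ is an affine function on $\overline M$. Therefore
$$\rho\le\operatorname{dist}(\delta,\Pi)=\sum_vq(v)\operatorname{dist}(v,\Pi)\le\Delta|V|\max_{v\in V\setminus\Pi}q(v).$$
Thus $G$ contains a point outside $\Pi$. So the barycentre $b=|G|^{-1}\sum_{v\in G}v$ lies on no supporting hyperplane, which means that $b\in M$. As $V$ has finitely many subsets, $\operatorname{dist}(b,\partial M)\ge\varepsilon$ for some $\varepsilon\in(0,\Delta]$ depending only on $V$.

By the definition of $G$ and by (3),
$$\log\rho-C\le\frac1{|G|}\sum_{v\in G}\log\frac{q(v)}{p(v)}=\langle s,b\rangle-\log\kappa(s)\le C-\varepsilon|s| .$$
Hence $q(v)\ge p(v)e^{-\Delta|s|}\ge c\rho^{\Delta/\varepsilon}$ for every $v\in V$. Take $\eta=\Delta/\varepsilon$. $\blacksquare$

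*Proof of part (b).* Here $V=\{\pm e_1,\dots,\pm e_d\}$, $r=2$ and $M=\{|\delta|_1<1\}$. Admissibility means $|x|_1\equiv n\pmod2$.

Choose $w_j\in\{e_j,-e_j\}$ with $\langle s,w_j\rangle\ge0$. Since $p$ is constant on $V$, we have $q(w_j)\ge q(-w_i)$ for all $i,j$. In particular $|\delta_j|=q(w_j)-q(-w_j)$, so
$$1-|\delta|_1=2\sum_jq(-w_j).$$
Put $\tau=(1-|\delta|_1)/(2d)$. Then $q(-w_i)\ge\tau$ for some $i$, and so $q(w_j)\ge\tau$ for every $j$. The corresponding $d+1$ vectors generate $\Lambda$, because
$$(1,-w_j)=(1,-w_i)+(1,w_i)-(1,w_j).$$
Proposition 3 applies with $n\tau=(n-|x|_1)/(2d)$. $\blacksquare$

This completes the proof of Theorem 1.

## 5. Sharpness

**The error in (b) is optimal in every dimension.** Fix $k\ge1$, take $x=(\ell,\dots,\ell)$ and $n=d\ell+2k$, and let $\ell\to\infty$. By symmetry, $N_{e_j}$ has mean $\ell+k/d$ and $N_{-e_j}$ has mean $k/d$. So $B_s=d^{-1}I-\delta\delta^T$, which gives $\det\Sigma\sim4k\ell^d$.

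The event $Y=(n,x)$ says that $\sum_jN_{-e_j}=k$ and $N_{e_j}=\ell+N_{-e_j}$ for all $j$. For each fixed $i$, Stirling's formula gives $\mathbf P(N_{e_j}=\ell+i)\sim(2\pi\ell)^{-1/2}$. Hence
$$\mathbf P\big(Y=(n,x)\big)\sim(2\pi\ell)^{-d/2}\,\frac{e^{-k}k^k}{k!}.$$
By (4),
$$R(n,x)\longrightarrow \frac2{\sigma_k}=2-\frac1{6k}+O(k^{-2}).$$
Since $n-|x|_1=2k$, the order of the error in (b) cannot be improved.

**No single $\eta$ works in (a) for all walks.** Let $L\ge3$ be odd, and let $p$ be uniform on $\{-1,1,L-1\}\subset\mathbb Z$. Then $r=1$. Take $x=-n+k$ with $k$ odd and positive, and $k/n\to0$. For large $n$,
$$\rho=k/n=2q(1)+Lq(L-1).$$
Since $q(-1):q(1):q(L-1)=1:e^{2s}:e^{Ls}$, we obtain
$$q(-1)\to1,\qquad q(1)\asymp\rho,\qquad q(L-1)\asymp\rho^{L/2},\qquad\det\Sigma\asymp nk .$$

On the event $Y=(n,x)$ we have $2N_1+LN_{L-1}=k$. This forces $N_{L-1}\ge1$, and the value of $N_{L-1}$ determines $N_1$ and $N_{-1}$. The point probabilities of a Poisson variable with mean $\lambda$ are at most $C\lambda^{-1/2}$. So (4) gives
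$$R(n,x)\le C\,\mathbf P(N_{L-1}\ge1)\le Cn\rho^{L/2}.$$
If $1\le\eta<L/2$, choose $\beta\in(\eta,L/2)$ and $k\sim n^{1-1/\beta}$. Then $n\rho^\eta\to\infty$ while $R(n,x)\to0\ne r$. Thus (a) requires $\eta\ge L/2$ for this walk.
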